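\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{{\rm h}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Restrictions of Weyl arrangements and nilpotent orbits]{Restrictions of Weyl arrangements, nilpotent orbits and a duality of exponents}
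\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the Weyl arrangement of a complex simple Lie algebra $\g$ with Coxeter number $\h$. The restriction of $\A$ to a flat $X$ is free (Orlik and Terao, 1993), but its exponents $b_1,\ldots,b_n$ usually lack the symmetry $m\mapsto \h-m$ of the exponents of $\A$. We show that $1,\h-b_1,\ldots,\h-b_n$ are the exponents of a second free restriction of $\A$, to a subspace which is in general not a flat. This is the principal case of a theorem on all nilpotent orbits: for every nonzero nilpotent $e\in\g$, the weights on $\g$ of a maximal torus of the stabilizer of the line $\mathbb{C}e$ define a free arrangement. Its exponents are $1,\h(e)-b_1,\ldots,\h(e)-b_n$, where the $b_i$ belong to the stabilizer of $e$ itself and $\h(e)$ is read off from the Bala--Carter diagram. In the principal case we also realize the duality on the modules of derivations.
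\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Phi$ be an irreducible (reduced, crystallographic) root system in the Euclidean space $V=\R^\ell$. We regard roots as linear forms on $V$. Fix a base $\Delta=\{\alpha_1,\ldots,\alpha_\ell\}$, and write the highest root as $\sum_{i=1}^\ell c_i\alpha_i$. Let $W$ be the Weyl group, $\h$ its Coxeter number and $m_1\le\cdots\le m_\ell$ its exponents. The Weyl arrangement $\A$ consists of the hyperplanes $H_\alpha=\ker\alpha$, and the members of its intersection lattice $L(\A)$ are called \emph{flats}.

\begin{notation}
For a flat $X$, let $\Phi_X$ be the set of roots vanishing on $X$. For an arbitrary subspace $E\subseteq V$, not necessarily a flat, put
$$\A^E:=\{H\cap E\mid H\in\A,\ E\not\subseteq H\}.$$
\end{notation}

Orlik and Solomon \cite{OS83} computed the characteristic polynomials of the restrictions $\A^X$ to flats. These restrictions are free, as was checked by Orlik and Terao \cite{OT93} and proved uniformly by Douglass \cite{D99}. It is harder to find general laws for their exponents. Orlik, Solomon and Terao \cite{OST86} showed that $\exp(\A^X)=\{m_1,\ldots,m_{\ell-1}\}$ when $X$ is a hyperplane. Abe, Terao and Tran \cite{ATT} treated flats of type $A_1^2$, and pointed to higher codimension and to irreducible types as the next difficulties. Both results find $\exp(\A^X)$ inside $\exp(\A)$, and this cannot be done in general. For a flat of type $A_2$ in $E_6$ the exponents are $\{1,4,5,5\}$, while $\exp(\A)=\{1,4,5,7,8,11\}$.

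In this paper we prove a law which holds for every flat. It is an extension of the symmetry $m_i+m_{\ell+1-i}=\h$, and to state it one has to leave the intersection lattice.

\begin{definition}\label{def:label}
A \emph{labelled base} is a pair $(J,\eta)$, where $J$ is a base of $\Phi_X$ for some flat $X$, and $\eta\in X^\perp$ satisfies $\alpha(\eta)\in\{0,1\}$ for all $\alpha\in J$. We call $\alpha(\eta)$ the \emph{label} of $\alpha$, and we set
$$n:=\dim X,\qquad E:=X+\R\eta .$$
The labelled base is \emph{principal} if all labels are $1$. In that case
$E=\{x\in V\mid \alpha(x)=\beta(x)\text{ for all }\alpha,\beta\in J\}$.
\end{definition}

Labelled bases arise from nilpotent orbits. Let $\g$ be the complex simple Lie algebra with root system $\Phi$. By the Bala--Carter theorem, a nonzero nilpotent element $e\in\g$ is, up to conjugacy, distinguished in a Levi subalgebra with simple roots $J\subseteq\Delta$. It lies in an $\mathfrak{sl}_2$-triple of that subalgebra whose neutral element is $2\eta$, where $(J,\eta)$ is a labelled base. The complexifications of $X$ and $E$ are the Lie algebras of maximal tori of the stabilizers of $e$ and of $\mathbb{C}e$ in the adjoint group. Thus the theorem of Orlik and Terao is a statement about the stabilizer of $e$. Ours is about the stabilizer of $\mathbb{C}e$. Put
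$$\h(e):=\h-\sum_{\alpha_i\in J,\ \alpha_i(\eta)=0}c_i .$$
Our main results are as follows.

\begin{theorem}\label{thm:main}
Let $e\in\g$ be a nonzero nilpotent element with labelled base $(J,\eta)$, and write $\exp(\A^X)=\{b_1,\ldots,b_n\}$. Then $\A^E$ is free and
$$\exp(\A^E)=\{1,\ \h(e)-b_1,\ \ldots,\ \h(e)-b_n\}.$$
\end{theorem}

Taking $e$ regular in a Levi subalgebra, we obtain the law announced above.

\begin{corollary}\label{cor:principal}
Let $X\ne V$ be any flat, with $\exp(\A^X)=\{b_1,\ldots,b_n\}$, and let $J$ be a base of $\Phi_X$. The restriction of $\A$ to the subspace on which all roots of $J$ are equal is free with exponents $\{1,\h-b_1,\ldots,\h-b_n\}$.
\end{corollary}

In this case the duality can be seen on the derivations themselves. Let $\zeta$ be the $W$-invariant vector field of degree $\h+1$ recalled in Theorem \ref{thm:zeta}. We write $\partial_\delta\zeta$ for its componentwise derivative along a vector field $\delta$.

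\begin{theorem}\label{thm:basis}
Let $(J,\eta)$ be principal, with $J\neq\emptyset$ and $n\ge1$.
\begin{enumerate}[(i)]
\item Let $\theta_1,\ldots,\theta_\ell$ be any basis for $D(\A)$. Then $D(\A^E)$ consists of the fields $\sum_j g_j\,\theta_j|_E$ with $g_j\in\R[E]$ and
$$\sum_j g_j\,\theta_j(\alpha-\beta)|_E=0\quad\text{for all }\alpha,\beta\in J.$$
\item Let $\psi_1,\ldots,\psi_n$ be a homogeneous basis for $\{\psi\in D(\A^E)\mid\psi(\alpha)=0\text{ for }\alpha\in J\}$. There are unique rational vector fields $\delta_i$ on $X$ with $\partial_{\delta_i}\zeta=\psi_i|_X$. The frame $\phi_1,\ldots,\phi_n$ dual to $\delta_1,\ldots,\delta_n$ under the inner product is a basis for $D(\A^X)$, and $\deg\phi_i+\deg\psi_i=\h$.
\end{enumerate}
\end{theorem}

If $|J|=1$ then $E=V$, and Corollary \ref{cor:principal} is the exponent formula of \cite{OST86}. If $X$ has type $A_1^2$ then $E$ is a hyperplane, and the two cases of \cite{ATT} say that $\exp(\A^E)$ is obtained from $\exp(\A)$ by removing $m_2$ or $\h/2$. For the flat of type $A_2$ in $E_6$ we get a free arrangement with exponents $\{1,7,7,8,11\}$.

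The closest earlier work is that of Bernardi and Douvropoulos \cite{BD25}, who constructed free multiplicities and free Shi-like deformations on all restrictions $\A^X$. Our arrangements are also cones over deformations of $\A^X$, but they are cut out by $\A$ itself, and they depend on the orbit of $e$ and not only on $X$. In type $A$ they belong to a family proved to be free by Nakashima and Tsujie \cite{NT}. For a few exceptional orbits they are cones over the Catalan arrangements of \cite{Y04,AT11}. The lattice point count in \S\ref{sec:count} follows a method of Haiman \cite{H94}, Sommers \cite{S97}, Blass and Sagan \cite{BS98} and Athanasiadis \cite{A04}.

Our proof of Corollary \ref{cor:principal} in \S\ref{sec:basis} needs no classification beyond the fact that $\h$ is even outside type $A$. For the other orbits we use the Bala--Carter diagrams and one numerical fact from the known tables (Theorem \ref{thm:restr}(ii)). We do not obtain a closed formula for the $b_i$ themselves, and we prove nothing for non-crystallographic groups.

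The paper is arranged in the following way. In \S\ref{sec:pre} we collect the results that we quote. In \S\ref{sec:count} we compute the characteristic polynomial of $\A^E$ and derive a functional equation (Theorem \ref{thm:functional}). In \S\ref{sec:main} we prove freeness for a class of labelled bases (Theorem \ref{thm:free}) and show that this class contains those of all nilpotent orbits with $n\ge1$ (Proposition \ref{prop:BC}). In \S\ref{sec:basis} we prove Theorem \ref{thm:basis}.

\section{Preliminaries}\label{sec:pre}

\subsection{Free arrangements and characteristic polynomials}
We follow \cite{OT92}. Let $\C$ be a central arrangement in a real vector space, with defining forms $\alpha_H$, and let $m:\C\to\Z_{\ge0}$. The module $D(\C,m)$ consists of the polynomial vector fields $\psi$ such that $\alpha_H^{m(H)}$ divides $\psi(\alpha_H)$ for all $H\in\C$. It is reflexive, and $D(\C):=D(\C,1)$. If it is free, the polynomial degrees of a homogeneous basis are its \emph{exponents}. Every central arrangement in a plane is free.

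Characteristic polynomials satisfy $\chi(\C,t)=\chi(\C\setminus\{H\},t)-\chi(\C^H,t)$ for $H\in\C$. The cone over an affine arrangement $\B$ has characteristic polynomial $(t-1)\chi(\B,t)$.

\begin{theorem}\label{thm:division}\quad
\begin{enumerate}[(i)]
\item If $\C$ is free with exponents $d_i$, then $\chi(\C,t)=\prod_i(t-d_i)$.
\item Let $H\in\C$. If $\C^H$ is free and $\chi(\C^H,t)$ divides $\chi(\C,t)$, then $\C$ and $\C\setminus\{H\}$ are free.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is \cite[Theorem 4.137]{OT92}. In (ii), $\C$ is free by Abe's division theorem \cite{Abe16}. Then $\exp(\C^H)\subseteq\exp(\C)$ by (i), and Terao's deletion theorem \cite[Theorem 4.51]{OT92} applies.
\end{proof}

For $H\in\C$, put $D_H(\C):=\{\psi\in D(\C)\mid\psi(\alpha_H)=0\}$. For $Z\in\C^H$, let $m^H(Z)$ be the number of members of $\C\setminus\{H\}$ that contain $Z$.

\begin{theorem}\label{thm:Ziegler}\quad
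\begin{enumerate}[(i)]
\item If $\C$ is free, then so is $D_H(\C)$, and a homogeneous basis for $D_H(\C)$ restricts to a basis for $D(\C^H,m^H)$.
\item If $D(\C^H,m^H)$ is free with exponents $d_i$ and $\chi(\C,t)=(t-1)\prod_i(t-d_i)$, then $\C$ is free.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{Z89} for (i) and \cite{AY13} for (ii).
\end{proof}

\begin{lemma}\label{lem:count}\quad
\begin{enumerate}[(i)]
\item Let $\B$ be the arrangement in $\R^n$ defined by finitely many nonconstant affine forms with integer coefficients. There is an integer $R\geq 1$ such that, for all large $q$ coprime to $R$, exactly $\chi(\B,q)$ points of $(\Z/q\Z)^n$ are zeros of none of the forms.
\item Let $d_0,\ldots,d_n$ be positive integers. For $m\ge1$, let $L(m)$ and $L^\circ(m)$ count the solutions of $\sum d_iz_i=m$ in nonnegative and in positive integers. Both are quasi-polynomials with period $\operatorname{lcm}(d_i)$, and as such they satisfy $L(m)=(-1)^nL^\circ(-m)$.
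\end{enumerate}
\end{lemma}
\begin{proof}
For (i) see \cite[\S2]{A99}. Part (ii) is Ehrhart reciprocity \cite[\S4.6]{St}.
\end{proof}

\subsection{Root systems, alcoves and Weyl arrangements}\label{sec:roots}
Our reference is \cite[Chapter VI]{B68}, whose numbering of simple roots we use. If $Z\subseteq X$ are flats, every base of $\Phi_X$ extends to a base of $\Phi_Z$. In particular, it is $W$-conjugate to a subset of $\Delta$.

Let $\alpha_0$ be the negative of the highest root, $c_0:=1$ and $\widetilde\Delta:=\Delta\cup\{\alpha_0\}$. We call $c_i$ the \emph{mark} of $\alpha_i$. We have $\sum_{i=0}^\ell c_i\alpha_i=0$ and $\sum_{i=0}^\ell c_i=\h$, and every proper subset of $\widetilde\Delta$ is linearly independent. All roots have height at most $\h-1$.

Let $P$ be the coweight lattice, $Q$ the coroot lattice and $f:=[P:Q]$. Fix an integer $q\geq1$. The \emph{affine roots} are the functions $\alpha+kq$ with $\alpha\in\Phi$ and $k\in\Z$. Their zero sets cut $V$ into open \emph{alcoves}, which are permuted simply transitively by $W\ltimes qQ$. For $w\in W$ put
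$$a_0^w:=w\alpha_0+q,\qquad a_i^w:=w\alpha_i\quad(1\le i\le\ell),$$
and let $C_w$ be the alcove on which all $a_i^w$ are positive. Then $\sum_i c_ia_i^w=q$. Every affine root positive on $C_w$ is a nonnegative integer combination of the $a^w_i$. Every alcove is a translate of exactly one $C_w$ by exactly one element of $qQ$.

\begin{theorem}\label{thm:restr}
Let $X$ be a flat.
\begin{enumerate}[(i)]
\item $\A^X$ is free.
\item If $\dim X\ge2$, there is $Z\in\A^X$ with $\exp(\A^Z)\subseteq\exp(\A^X)$ as multisets.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) see \cite{OT93,D99}. Part (ii) holds because $\A^X$ is inductively free \cite{BC12}.
\end{proof}

\begin{theorem}\label{thm:zeta}
The module $D(\A,3)$ is free with exponents $\h+m_1,\ldots,\h+m_\ell$. It contains a homogeneous $W$-invariant field $\zeta$ of degree $\h+1$ whose derivatives $\partial_v\zeta$, $v\in V$, generate $D(\A,2)$.
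\end{theorem}
\begin{proof}
See \cite{T02,Y02}.
\end{proof}

\subsection{Distinguished nilpotent elements}\label{sec:BC}
Let $(J,\eta)$ come from a nilpotent element, and assume that $J\ne\Delta$. We need the following facts from the list of distinguished weighted Dynkin diagrams, see \cite[\S5.9]{C85} or \cite[Chapter 8]{CM93}.
\begin{enumerate}[(a)]
\item All labels on a component of type $A$ are $1$. Since $J$ has at most one component of another type, all labels $0$ lie on a single component $K$.
\item If there is a label $0$, then $K$ has type $B_m$ $(m\ge4)$, $C_m$ $(m\ge3)$, $D_m$ $(m\ge4)$, $E_6$ or $E_7$. The labels are invariant under the diagram automorphisms of $K$.
\item In types $D_4$ and $D_5$, only the branch node can have label $0$. In type $C_m$, the long simple root has label $1$.
\item If $\Phi$ is exceptional, the possible nonempty sets of nodes with label $0$ are those of Table \ref{tab}.
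\end{enumerate}

\begin{table}[ht]
\begin{tabular}{l|l|cccc}
orbit on $K$ & nodes with label $0$ & $E_6$ & $E_7$ & $E_8$ & $F_4$\\ \hline
$D_m(a_1)$, $E_6(a_1)$, $E_7(a_1)$ & $4$ & $9$ & $14$ & $24$ & \\
$D_6(a_2)$, $D_7(a_2)$, $E_7(a_2)$ & $4,6$ & & $12$ & $20$ & \\
$E_6(a_3)$, $E_7(a_3)$ & $2,3,5$ & & $10$ & $18$ & \\
$E_7(a_4)$ & $2,3,5,6$ & & & $14$ & \\
$E_7(a_5)$ & $1,2,3,5,6$ & & & $12$ & \\
$C_3(a_1)$ & $3$ & & & & $8$
\end{tabular}
\vskip 1em
\caption{The values of $\h(e)$, according to the type of $\Phi$.}\label{tab}
\end{table}

\section{Enumerating the points of a labelled flat}\label{sec:count}

In this section $(J,\eta)$ is any labelled base with $n\ge1$. We allow $\eta=0$ and $J=\emptyset$. Consider the affine arrangement
$$\B:=\{H_\alpha\cap(\eta+X)\mid\alpha\in\Phi\setminus\Phi_X\}$$
in $\eta+X$. If $\eta\ne0$, then $X\in\A^E$, and $\A^E$ is the cone over $\B$ with $X$ as the hyperplane at infinity. Let $M(J,\eta;q)$ be the number of $x\in P/qP$ such that
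\begin{equation}\label{eq:cong}
\alpha(x)\equiv\alpha(\eta)\ \text{ for }\alpha\in J,\qquad
\alpha(x)\not\equiv0\ \text{ for }\alpha\in\Phi\setminus\Phi_X\pmod q .
\end{equation}
Since $J$ is part of a basis of the root lattice, the first group of congruences describes the reduction modulo $q$ of the affine lattice $(\eta+X)\cap P$. So Lemma \ref{lem:count}(i) applies to $M(J,\eta;q)$ and $\B$.

\begin{definition}
Put $\W_J:=\{w\in W\mid J\subseteq w\widetilde\Delta\}$, which is not empty. For $w\in\W_J$, put
$$I_w:=\{i\mid 0\le i\le \ell,\ w\alpha_i\notin J\},\qquad
\h_w:=\h-\sum_{w\alpha_i\in J,\ (w\alpha_i)(\eta)=0}c_i .$$
Let $L_w$ and $L_w^\circ$ be the functions of Lemma \ref{lem:count}(ii) for the $n+1$ marks $c_i$, $i\in I_w$.

We call $(J,\eta)$ \emph{balanced} if $\h_w$ does not depend on $w\in\W_J$, and we then denote it by $\h_\eta$. We call $(J,\eta)$ \emph{admissible} if, in addition, either $\h_\eta$ is even or $c_i=1$ for all $w\in\W_J$ and all $i\in I_w$.
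\end{definition}

A principal labelled base is admissible with $\h_\eta=\h$. Indeed, $\h$ is even unless $\Phi$ has type $A$, where all marks are $1$.

\begin{proposition}\label{prop:count}
For every labelled base with $n\ge1$ and every $q>\h$,
$$f\cdot M(J,\eta;q)=\sum_{w\in\W_J}L_w(q-\h_w).$$
\end{proposition}
\begin{proof}
Let $\mathcal X$ be the set of $x\in P$ satisfying \eqref{eq:cong}, so that the left-hand side is $|\mathcal X/qQ|$. Choose $\rho\in V$ with $\alpha(\rho)=1$ for all $\alpha\in J$. Positivity of roots in $\Phi_X$ will refer to the base $J$.

An affine root vanishing at $x\in\mathcal X$ has its linear part in $\Phi_X$, and this linear part does not vanish on $\rho$. So for all small $\varepsilon>0$, the point $x+\varepsilon\rho$ lies in one and the same alcove. Hence each class in $\mathcal X/qQ$ has exactly one representative $x$ for which this alcove is of the form $C_w$. Fix such $x$ and $w$, write $a_i=a_i^w$, and put $y_i:=a_i(x)\in\Z_{\ge0}$. By \eqref{eq:cong},
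\begin{equation}\label{eq:pos}
y_i\ge1\quad\text{whenever } w\alpha_i\notin\Phi_X .
\end{equation}

Let $\alpha\in J$, and let $a$ be the affine root with linear part $\alpha$ and $a(x)=\alpha(\eta)$. We claim that $a$ is one of the $a_i$. It is positive at $x+\varepsilon\rho$, so $a=\sum d_ia_i$ with $d_i\in\Z_{\ge0}$. Let $d$ be the sum of those $d_i$ for which $w\alpha_i\notin\Phi_X$. We have $d\le a(x)\le1$ by \eqref{eq:pos}, and $d\ne1$ because $\alpha$ vanishes on $X$. Thus $d=0$.

Now suppose that $d_i>0$, so that $\beta:=w\alpha_i\in\Phi_X$ and $y_i\le1$. If $\beta$ were negative, then $1-\h\le\beta(\eta)\le0$. The integer $y_i-\beta(\eta)$ would be a multiple of $q$ lying in $[0,\h]$, which forces $y_i=\beta(\eta)=0$. But then $a_i(x+\varepsilon\rho)=\varepsilon\beta(\rho)<0$, a contradiction. So $\alpha=\sum d_i\,w\alpha_i$ expresses the simple root $\alpha$ as a sum of positive roots of $\Phi_X$. The sum therefore has a single term, and the claim follows.

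The claim shows that $w\in\W_J$. If $i\in I_w$, then $J\cup\{w\alpha_i\}$ is a proper subset of $w\widetilde\Delta$, because $n\ge1$. It is thus linearly independent, and $w\alpha_i\notin\Phi_X$. We have shown that
\begin{equation}\label{eq:y}
y_i=(w\alpha_i)(\eta)\ \ (i\notin I_w),\qquad y_i\ge1\ \ (i\in I_w),\qquad \sum_{i=0}^\ell c_iy_i=q .
\end{equation}

Conversely, let $w\in\W_J$ and let integers $y_i$ satisfy \eqref{eq:y}. There is a unique $x\in P$ with $a_i^w(x)=y_i$ for all $i$. Every affine root is, up to sign, a nonnegative combination of the $a^w_i$. If its linear part is not in $\Phi_X$, this combination involves some $i\in I_w$, so the root does not vanish at $x$. Hence $x\in\mathcal X$. Moreover $x+\varepsilon\rho\in C_w$, since all $a_i^w$ are positive there.

Thus $\mathcal X/qQ$ is in bijection with the pairs $(w,y)$ such that $w\in\W_J$ and \eqref{eq:y} holds. For fixed $w$, the substitution $z_i=y_i-1$ $(i\in I_w)$ turns \eqref{eq:y} into $\sum_{i\in I_w}c_iz_i=q-\h_w$ with $z_i\ge0$.
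\end{proof}

From now on, $M(J,\eta;q)$ denotes the quasi-polynomial given by Proposition \ref{prop:count}, defined for all $q\in\Z$.

\begin{theorem}\label{thm:functional}
If $(J,\eta)$ is balanced, then
\begin{equation}\label{eq:quasi}
M(J,\eta;q)=(-1)^nM(J,0;\h_\eta-q).
\end{equation}
If $(J,\eta)$ is admissible, then
\begin{equation}\label{eq:chi}
\chi(\B,t)=(-1)^n\chi(\A^X,\h_\eta-t).
\end{equation}
\end{theorem}
\begin{proof}
For the labelled base $(J,0)$ we have $\h_w=\sum_{i\in I_w}c_i$. So Proposition \ref{prop:count} gives $f\cdot M(J,0;q)=\sum_wL_w^\circ(q)$. Applying it also to $(J,\eta)$ and using Lemma \ref{lem:count}(ii), we obtain \eqref{eq:quasi}.

Choose a common multiple $R$ of the marks for which Lemma \ref{lem:count}(i) holds for both $\B$ and $\A^X$. Both quasi-polynomials have period $R$. On each invertible residue class modulo $R$, they coincide with $\chi(\B,t)$ and $\chi(\A^X,t)$ respectively.

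Suppose that $\h_\eta$ is even. For each prime $p$ dividing $R$, including $p=2$, there is a residue modulo $p$ different from both $0$ and $\h_\eta$. So there is a class $r$ modulo $R$ such that $r$ and $\h_\eta-r$ are both invertible. On this class, \eqref{eq:quasi} reads \eqref{eq:chi}.

If instead $c_i=1$ for all $w\in\W_J$ and $i\in I_w$, then both sides of \eqref{eq:quasi} are polynomials, and \eqref{eq:chi} again follows.
\end{proof}

\begin{remark}
For $J=\emptyset$, \eqref{eq:quasi} is the known symmetry of the characteristic quasi-polynomial of $\Phi$, see \cite{KTT}. The parity condition cannot be omitted from \eqref{eq:chi}. In $B_3$, give $\alpha_1$ the label $0$ and $\alpha_3$ the label $1$. This labelled base is balanced with $\h_\eta=5$. But $E=H_{\alpha_1}$, so $\exp(\A^E)$ is $\{1,3\}$ and not $\{1,4\}$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

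Theorem \ref{thm:main} is trivial for $n=0$, since $E$ is then a line. For $n\ge1$ it is the combination of Theorem \ref{thm:free} and Proposition \ref{prop:BC} below.

\subsection{Freeness for admissible labelled bases}
The induction restricts to a hyperplane that does not belong to $\A^E$. We add this hyperplane, apply the division theorem, and remove it again.

\begin{theorem}\label{thm:free}
Let $(J,\eta)$ be admissible, with $\eta\neq0$ and $n\ge1$, and write $\exp(\A^X)=\{b_1,\ldots,b_n\}$. Then $\A^E$ is free with exponents $\{1,\h_\eta-b_1,\ldots,\h_\eta-b_n\}$.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:functional} and \ref{thm:division}(i),
\begin{equation}\label{eq:prod}
\chi(\A^E,t)=(t-1)\prod_{i=1}^n(t-\h_\eta+b_i).
\end{equation}
So only the freeness has to be proved. We use induction on $n$. If $n=1$, then $E$ is a plane and $\A^E$ is free.

Let $n\ge2$. Choose $Z\in\A^X$ as in Theorem \ref{thm:restr}(ii), and extend $J$ to a base $J'=J\cup\{\gamma\}$ of $\Phi_Z$. Let $\eta'\in Z^\perp$ have the same labels as $\eta$ on $J$, and label $1$ on $\gamma$. We have $\W_{J'}\subseteq\W_J$. For $w\in\W_{J'}$, passing from $J$ to $J'$ leaves $\h_w$ unchanged and makes $I_w$ smaller. Hence $(J',\eta')$ is admissible and $\h_{\eta'}=\h_\eta$.

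Put $E':=Z+\R\eta'$. By induction $\A^{E'}$ is free. By \eqref{eq:prod} and the choice of $Z$, its characteristic polynomial divides that of $\A^E$.

Since $\eta'\in\eta+X$, the space $E'$ is a hyperplane of $E$. A root vanishing on $E'$ is a combination of elements of $J'$ with label $0$. These lie in $J$, so the root vanishes on $E$. Thus $E'\notin\A^E$.

Let $\C:=\A^E\cup\{E'\}$. Then $\C^{E'}=\A^{E'}$, and
$$\chi(\C,t)=\chi(\A^E,t)-\chi(\A^{E'},t)$$
is divisible by $\chi(\C^{E'},t)$. By Theorem \ref{thm:division}(ii), $\C\setminus\{E'\}=\A^E$ is free.
\end{proof}

\subsection{Nilpotent orbits are admissible}

\begin{proposition}\label{prop:BC}
If $(J,\eta)$ is the labelled base of a nonzero nilpotent element $e$ and $n\ge1$, then it is admissible, with $\h_\eta=\h(e)$.
\end{proposition}
\begin{proof}
We may assume that some label is $0$. Let $K$ be the component in \S\ref{sec:BC}(a). Its rank is less than $\ell$. For $w\in\W_J$, the map $w^{-1}$ identifies $K$ with a subdiagram of the extended Dynkin diagram, preserving root lengths. The difference $\h-\h_w$ is the sum of the marks of the images of the nodes with label $0$. For $w=1$ we get $\h_w=\h(e)$. We first show that this sum does not depend on $w$.

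If $K$ has type $D_4$ or $D_5$, the only such node is the branch node. Its image is a branch node, and all branch nodes of an extended Dynkin diagram have the same mark.

In the other cases, any two subdiagrams of type $K$ are related by an automorphism of the extended diagram. Indeed, the subdiagram is unique in the cases
$$B_m\subset\widetilde B_\ell,\qquad C_3\subset\widetilde F_4,\qquad E_6\subset\widetilde E_7,\qquad D_6,D_7,E_6,E_7\subset\widetilde E_8 .$$
There are exactly two subdiagrams, exchanged by a symmetry, in the cases
$$C_m\subset\widetilde C_\ell,\qquad D_m\subset\widetilde D_\ell\ \ (m\ge6),\qquad D_6\subset\widetilde E_7 .$$
So $w^{-1}|_K$ is an automorphism of $K$ followed by an automorphism of the extended diagram. The former preserves labels by \S\ref{sec:BC}(b), and the latter preserves marks. Thus $(J,\eta)$ is balanced.

It remains to check the parity condition. In type $B_\ell$, all marks on $K$ are $2$. In type $C_\ell$, they are $2$ except on the long root, whose label is $1$. In type $D_\ell$, they are $2$ except on the two end nodes $\alpha_{\ell-1}$ and $\alpha_\ell$, which have mark $1$ and equal labels. So $\h(e)$ is even in these types.

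By Table \ref{tab}, $\h(e)$ is also even in the exceptional types, except when $\Phi=E_6$. In that case $w^{-1}K$ contains the subdiagram $D_4$ of $\widetilde E_6$, and every node outside this subdiagram has mark $1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Zaslavsky's theorem now gives the following.

\begin{corollary}\label{cor:regions}
In the situation of Theorem \ref{thm:main}, the hyperplanes of $\A$ not containing $E$ cut $\eta+X$ into $\prod_i(\h(e)+1-b_i)$ regions. Exactly $\prod_i(\h(e)-1-b_i)$ of them are bounded.
\end{corollary}

For principal labels, the first product is the numerator in Sommers' formula \cite{S05} for the number of antichains of positive roots that are conjugate to $J$. Corollary \ref{cor:principal} identifies its factors, each reduced by $1$, as exponents of a free arrangement.

\begin{example}
Let $\Phi=E_8$.
\begin{enumerate}[(i)]
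\item For the orbits $D_4$ and $D_4(a_1)$ the flat $X$ is the same, with $\exp(\A^X)=\{1,5,7,11\}$. The exponents of $\A^E$ are $\{1,19,23,25,29\}$ and $\{1,13,17,19,23\}$ respectively.
\item For the orbit $D_6(a_2)$ we have $\exp(\A^X)=\{1,3\}$ and $\h(e)=20$. In suitable coordinates, $\B$ consists of the $36$ lines
$$u=j,\quad v=j\quad(|j|\le3),\qquad u\pm v=j\quad(j=0,\pm1,\pm3,\pm5,\pm7,\pm9).$$
A direct count of the intersection points gives $\chi(\B,t)=t^2-36t+323=(t-17)(t-19)$, in agreement with Theorem \ref{thm:main}.
\end{enumerate}
\end{example}

\begin{remark}
The proof of Proposition \ref{prop:BC} and Table \ref{tab} show that $\h(e)$ is one of the degrees $m_i+1$ whenever $n\ge1$. We have no conceptual explanation of this.
\end{remark}

\section{Proof of Theorem \ref{thm:basis}}\label{sec:basis}

In this section $(J,\eta)$ is principal, $J\neq\emptyset$ and $n\ge1$. No root vanishes on $E$. We use twice the fact that a reflexive module over a polynomial ring is the intersection of its localizations at the primes of height one.

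\begin{proof}[Proof of Theorem \ref{thm:basis}(i)]
Let $N$ be the module described in the statement. The fields $\theta_j|_E$ are independent over $\R[E]$, because their determinant is a nonzero multiple of the product of the positive roots. So $N$ is the kernel of a map between free modules, and is reflexive. Its elements are tangent to $E$ and to every $H\cap E$, so $N\subseteq D(\A^E)$.

Let $\mathfrak p$ be a prime of height one in $\R[E]$. If $\mathfrak p$ contains no root, then both localizations at $\mathfrak p$ consist of all vector fields on $E$.

Otherwise $\mathfrak p$ is the ideal of some $H'\in\A^E$. Let $U$ be the intersection of the members of $\A$ containing $H'$. Then $U\cap E=H'$, so there is a linear projection $p:V\to U$ with $p(E)=H'$. The constant fields with values in $H'$, together with the field $x\mapsto x-p(x)$, are tangent to $E$ and generate $D(\A^E)_{\mathfrak p}$. They are also tangent to all members of $\A$ containing $U$. After multiplication by the product of the remaining positive roots, which is a unit at $\mathfrak p$, they therefore lie in $D(\A)$. Hence $N_{\mathfrak p}=D(\A^E)_{\mathfrak p}$ for every $\mathfrak p$, and $N=D(\A^E)$.
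\end{proof}

For $Z\in\A^X$, the system $\Phi_Z$ has a base of the form $J\cup\{\gamma\}$. Let $\Psi_Z$ be the irreducible component containing $\gamma$, and let $\h_Z$ be its Coxeter number. All other components of $\Phi_Z$ lie in $\Phi_X$. The numbers $\h_Z$ are the relative Coxeter numbers used by Douvropoulos, see \cite{BD25}. Let $m$ be the multiplicity induced by $\A^E$ on its hyperplane $X$, as in Theorem \ref{thm:Ziegler}.

\begin{lemma}\label{lem:mult}
We have $m(Z)=\h_Z-1$ for all $Z\in\A^X$, and $\sum_{Z\in\A^X}\h_Z=n\h$.
\end{lemma}
\begin{proof}
The number $m(Z)$ counts the members of $\B$ parallel to $Z$. These are defined by the roots in $\Psi_Z\setminus\Phi_X$. They correspond to the points of the one-dimensional arrangement attached to the principal labelled base $J\cap\Psi_Z$ of $\Psi_Z$. By \eqref{eq:chi}, that arrangement has characteristic polynomial $t-(\h_Z-1)$. This proves the first formula.

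Comparing the coefficients of $t^{n-1}$ in \eqref{eq:chi} for $\Phi$ itself gives $|\B|=n\h-|\A^X|$. Since $|\B|=\sum_Z(\h_Z-1)$, the second formula follows.
\end{proof}

Using the inner product, we identify the dual module $D(\A^X)^*$ with a module of rational vector fields on $X$. The field $\zeta$ is tangent to $X$. The next proposition adapts the argument of \cite{Y02,AY09} to a flat. It is close to the construction of free multiplicities in \cite{BD25}, and we claim no novelty for the method.

\begin{proposition}\label{prop:dual}
The map $\delta\mapsto\partial_\delta\zeta$ is an isomorphism from $D(\A^X)^*$ onto $D(\A^X,m)$ which raises degrees by $\h$.
\end{proposition}
\begin{proof}
The map is multiplication by the Jacobian matrix $T$ of $\zeta|_X:X\to X$. Fix $Z\in\A^X$. Choose orthonormal coordinates $x_1,\ldots,x_n$ on $X$ with $Z=\{x_1=0\}$, and write $\zeta|_X=\sum\zeta_j\partial_j$. We claim that
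\begin{equation}\label{eq:order}
x_1^{\h_Z+1}\mid\zeta_1,\qquad x_1\mid\partial_1\zeta_j\quad(j\ge2).
\end{equation}
Let $U$ be the span of $\Psi_Z$ in $V$. Then $Z\subseteq U^\perp$, and $U$ contains the normal line to $Z$ in $X$. For $z\in Z$, the $U$-component of $u\mapsto\zeta(z+u)$ is a vector field on $U$. It lies in the module $D(\,\cdot\,,3)$ of the Weyl arrangement of $\Psi_Z$. By Theorem \ref{thm:zeta} it vanishes to order at least $\h_Z+1$ at $u=0$. This gives the first assertion of \eqref{eq:order}. The differential $d\zeta_z$ commutes with the Weyl group of $\Phi_Z$, so it preserves $Z^\perp$. This gives the second.

Next we show that $\det T\ne0$. Let $x\in X$ lie on no member of $\A^X$, and let $v\in X$. The constant field $v$, multiplied by the squares of the positive roots outside $\Phi_X$, belongs to $D(\A,2)$. By Theorem \ref{thm:zeta}, $v$ is therefore in the image of $d\zeta_x$. Since $d\zeta_x$ preserves both $X$ and $X^\perp$, it maps $X$ onto $X$.

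By \eqref{eq:order}, $\det T$ is divisible by $\prod_Z\alpha_Z^{\h_Z}$, where $\alpha_Z$ is a linear form on $X$ defining $Z$. Both polynomials have degree $n\h$ by Lemma \ref{lem:mult}. So they agree up to a nonzero constant.

After localization at $(x_1)$, the modules $D(\A^X)^*$ and $D(\A^X,m)$ have the bases
$$x_1^{-1}\partial_1,\ \partial_2,\ldots,\partial_n\qquad\text{and}\qquad x_1^{\h_Z-1}\partial_1,\ \partial_2,\ldots,\partial_n .$$
By \eqref{eq:order}, $T$ maps the first module into the second. In these bases its determinant is $x_1^{-\h_Z}\det T$, which is a unit. At every prime of height one not of the form $(\alpha_Z)$, both modules consist of all vector fields and $T$ is invertible. Both modules are reflexive, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}(ii), and a second proof of Corollary \ref{cor:principal}]
By Theorem \ref{thm:restr}(i) and Proposition \ref{prop:dual}, $D(\A^X,m)$ is free with exponents $\h-b_1,\ldots,\h-b_n$. By \eqref{eq:chi} and Theorem \ref{thm:Ziegler}(ii), $\A^E$ is free with exponents $1,\h-b_1,\ldots,\h-b_n$. This proves Corollary \ref{cor:principal} without using Theorem \ref{thm:restr}(ii) or \S\ref{sec:BC}.

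Each $\alpha\in J$ defines the hyperplane $X$ of $E$, so the module in Theorem \ref{thm:basis}(ii) is $D_X(\A^E)$. By Theorem \ref{thm:Ziegler}(i), the fields $\psi_i|_X$ form a basis for $D(\A^X,m)$. By Proposition \ref{prop:dual}, their preimages $\delta_i$ form a basis for $D(\A^X)^*$, with $\deg\delta_i=\deg\psi_i-\h$. The dual frame is therefore a basis for $D(\A^X)$, and $\deg\phi_i=\h-\deg\psi_i$.
\end{proof}

\end{document}
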